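\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\src}{\mathrm{s}}
\newcommand{\trg}{\mathrm{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}

\subjclass[2020]{Primary 22A22; Secondary 58H05, 58B25, 46M18}
\keywords{diffeology, Hilbert--Lie groupoid, Fr\'echet--Lie groupoid, bibundle, Morita equivalence}

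\begin{document}

\title{Infinite-Dimensional Lie Groupoids among Diffeological Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Watts proved that finite-dimensional Lie groupoids form an essentially full sub-bicategory of diffeological groupoids. We extend this to two classes of Fr\'echet--Lie groupoids and prove a converse: all diffeological morphisms from a paracompact Hilbert manifold to a Hausdorff Hilbert--Lie groupoid are Lie if and only if the manifold is finite-dimensional or the anchor of the groupoid is everywhere bounded below. We also construct two Hilbert--Lie groupoids, with one-dimensional source fibres, that are Morita equivalent diffeologically but not in the Lie sense.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A groupoid modelled on Hilbert, Banach or Fr\'echet spaces can be studied as a Lie groupoid \cite{BGJP} or as a diffeological groupoid \cite{vdS}. The construction of smooth loop stacks by Roberts and Vozzo \cite{RV} uses both points of view. By a theorem of Losik \cite{Los}, the two theories have the same smooth functors. It is less clear that they agree once weak equivalences are inverted, because Lie theory asks for local sections where diffeology asks only for lifts of plots.

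In finite dimensions they do agree. Watts \cite[Theorem 5.9, Corollary 6.9]{Wat} showed that Lie groupoids form an essentially full sub-bicategory of diffeological groupoids, and deduced that a diffeological Morita equivalence between Lie groupoids is a Lie Morita equivalence. This answered a question of van der Schaaf \cite[Question 7.6]{vdS}. The proof rests on the fact that charts are plots, which is false in infinite dimensions. One obstruction there is already known: a non-split surjection of Fr\'echet spaces, such as Borel's map $C^\infty(\RR)\to\RR^\NN$, is a diffeological principal bundle with no local section \cite{Wu}, \cite[Section 3]{CW}. This obstruction needs an infinite-dimensional structure group, and it disappears when all the spaces are Hilbert. Non-trivial principal $\RR$-bundles are known over singular quotients, even contractible ones \cite{IZ25}, but we know of no earlier example over a Hausdorff manifold that fails to be locally trivial.

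In Section~\ref{s:transversals} we extend Watts's theorem. Every diffeological morphism between Fr\'echet--Lie groupoids is Lie if the domain has finite-dimensional transversals, or if the codomain is Hausdorff and has \'etale transversals (Theorem~\ref{t:full}). In Section~\ref{s:entropy} we prove the converse, which gives our main result (Theorem~\ref{t:classification}). For a paracompact Hilbert manifold $M$ and a Hausdorff Hilbert--Lie groupoid $\calH$, \emph{every diffeological morphism from $M$ to $\calH$ is Lie if and only if $M$ is finite-dimensional or the anchor of $\calH$ is bounded below at every point}. The same holds when $M$ is a ball in one of the classical Banach spaces. In particular, Hilbert space carries a diffeological principal $\RR$-bundle that is not locally trivial.

Van der Schaaf's question has a positive answer for Hilbert--Lie groupoids if one of the two is Hausdorff and its anchor is, at each point, bounded below or of finite corank (Corollary~\ref{c:morita}). Section~\ref{s:morita} shows that it has a negative answer in general, even if one only asks that some Lie Morita equivalence exist. Section~\ref{s:frechet} treats arbitrary Fr\'echet spaces. Every infinite-dimensional one has an open subset admitting a non-Lie morphism to an abelian Fr\'echet--Lie group. Under the continuum hypothesis, our classification holds for all open subsets of Fr\'echet spaces and all finite-dimensional Hausdorff codomains. We do not know whether that hypothesis can be dropped.

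Two ideas are borrowed. The entropy function and the logarithmic inequality behind Section~\ref{s:entropy} come from the twisted sums of Ribe \cite{Rib} and Kalton--Peck \cite{KP}. The coherent families of Section~\ref{s:frechet} come from Marde\v{s}i\'c and Prasolov \cite{MP}. Both also occur as obstructions in condensed mathematics; see \cite{Sch} and \cite{BLH}.

\section{Preliminaries}\label{s:prelim}

We refer to \cite{IZ13} for diffeology and to \cite{KM} for infinite-dimensional calculus. The domain of a plot $p$ is denoted by $U_p$.

\begin{definition}[Lie Groupoid]
A \textbf{manifold} is a smooth manifold modelled on Fr\'echet spaces, possibly finite-dimensional ones. Manifolds are Hausdorff, except that arrow spaces and bibundles need not be. A \textbf{submersion} is a smooth map that is a projection $E\times F\to E$ in suitable charts about each point. For Banach manifolds this means that each differential is surjective with complemented kernel.

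A \textbf{Lie groupoid} $\calG$ is a groupoid $\calG_1\rightrightarrows\calG_0$ of manifolds with smooth structure maps whose source $\src$ and target $\trg$ are submersions. It is \textbf{Banach}, \textbf{Hilbert}, \textbf{finite-dimensional} or \textbf{Hausdorff} if both manifolds are. Its \textbf{anchor} at $m\in\calG_0$ is the restriction $\rho_m\colon A_m\to T_m\calG_0$ of $d\src$ to $A_m:=\ker d_{1_m}\trg$.
\end{definition}

We regard a manifold as a groupoid with only units, and a Lie group as a groupoid with one object. Manifolds carry the diffeology of all smooth parametrisations. We use two standard facts; see \cite{Los} and \cite[2.8, 4.11]{KM}.
\begin{enumerate}
\item[(F1)] A subset of a manifold is open if and only if its preimage under every plot is open. A map of manifolds is smooth if and only if it sends plots to plots.
\item[(F2)] A null sequence in a Fr\'echet space has a subsequence $(a_j)$ for which there is a smooth curve $c$ with $c(1/j)=a_j$ and $c(0)=0$.
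\end{enumerate}

The morphisms from $\calG$ to $\calH$ in the localised bicategory of diffeological groupoids are the \textbf{right principal bibundles} \cite{vdS}, \cite[Theorem 6.8]{Wat}. Such a bibundle is a diffeological space $X$ with smooth maps $l\colon X\to\calG_0$ and $r\colon X\to\calH_0$, and commuting smooth actions $gx$ and $xh$, defined when $\src(g)=l(x)$ and $r(x)=\trg(h)$. The map $l$ is an $\calH$-invariant subduction, $r$ is $\calG$-invariant, and $(x,h)\mapsto(x,xh)$ is a diffeomorphism onto $X\times_{\calG_0}X$. If the same holds with the two sides exchanged, then $X$ is a \textbf{Morita equivalence}.

\begin{definition}[Lie Bibundle \& Full Pair]
A right principal bibundle $X$ between Lie groupoids is \textbf{Lie} if $X$ is a manifold and $l$ is a submersion. A Morita equivalence is \textbf{Lie} if $X$ is a manifold and both $l$ and $r$ are submersions. The pair $(\calG,\calH)$ is \textbf{full} if every right principal bibundle from $\calG$ to $\calH$ is Lie.
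\end{definition}

\begin{lemma}\label{l:sections}
If $l$ has a smooth section over an open set $U$, then $l^{-1}(U)$ is a manifold on which $l$ is a submersion, and it is Hilbert if $\calG$ and $\calH$ are. A right principal bibundle is Lie if and only if $l$ has a section near each point of $\calG_0$.
\end{lemma}

\begin{proof}
Given a section $\sigma$, the map $(m,h)\mapsto\sigma(m)h$ is a diffeomorphism onto $l^{-1}(U)$ from the pullback of the submersion $\trg$ along $r\circ\sigma$. By (F1), these manifold structures agree on overlaps. Conversely, a surjective submersion has local sections.
\end{proof}

It follows that Lie bibundles are closed under isomorphism and composition, and by (F1) they have the same $2$-cells in both theories. Thus a class of Lie groupoids, with its Lie bibundles, is an \textbf{essentially full} sub-bicategory of diffeological groupoids exactly when every pair from the class is full. In the language of \cite{Wat}, a pair is full when every anafunctor between its members is isomorphic to a Lie anafunctor.

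\section{Transversals}\label{s:transversals}

This section contains the positive results.

\begin{definition}[Transversal]
A \textbf{transversal} of $\calG$ through $m$ is a smooth map $\iota$ from a manifold $T$ to $\calG_0$, with $m$ in its image, such that
$$\Psi_\iota\colon\{(u,g)\in T\times\calG_1\mid\iota(u)=\trg(g)\}\longrightarrow\calG_0\colon(u,g)\longmapsto\src(g)$$
is a submersion. We call $\calG$ \textbf{transversally finite} at $m$ if $T$ can be taken finite-dimensional, and \textbf{foliated} at $m$ if $\Psi_\iota$ can be taken to be a local diffeomorphism. When no point is mentioned, the condition is required at every point.
\end{definition}

A Lie groupoid with finite-dimensional object space is transversally finite, and an \'etale one is foliated; in both cases $\iota$ is the identity. The first part of the next lemma is a Banach version of the characterisation of foliation groupoids in \cite{CM}.

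\begin{lemma}\label{l:anchor}
Let $\calG$ be a Banach--Lie groupoid. If $\rho_m$ is injective with closed complemented range, then $\calG$ is foliated at $m$. If $\rho_m$ has complemented kernel and range of finite codimension, then $\calG$ is transversally finite at $m$.
\end{lemma}

\begin{proof}
In both cases the range is closed and complemented. Let $\iota$ be the inclusion of a submanifold $T$ through $m$ tangent to a complement. The differential of $\Psi_\iota$ at $(m,1_m)$ is the map $(v,\xi)\mapsto v+\rho_m\xi$ on $T_mT\oplus A_m$. It is invertible in the first case and split surjective in the second. After shrinking $T$, the same is true at $(u,1_u)$ for all $u\in T$.

For an arbitrary point $(u,g)$, choose a section $b$ of $\src$ through $g$ over an open set $W$. The map
$$(u',g')\longmapsto\big(\src(g'),(u',g'\,b(\src(g'))^{-1})\big)$$
identifies $\Psi_\iota$ over $W$ with the pullback of $\Psi_\iota$ along $\trg\circ b$, and sends $(u,g)$ to $(\src(g),(u,1_u))$. Submersions and local diffeomorphisms are stable under pullback.
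\end{proof}

\begin{lemma}\label{l:etale}
Let $\pi\colon Y\to M$ be a smooth map from a diffeological space to a manifold. Suppose that for every plot $c$ of $M$, the pullback $c^*Y$ is a Hausdorff manifold and $c^*Y\to U_c$ is a local diffeomorphism. Then $\pi$ has a local section through each $y\in Y$.
\end{lemma}

\begin{proof}
We may assume that $M$ is a convex open neighbourhood of $\pi(y)=0$ in a Fr\'echet space. Let $W$ be the set of $v\in M$ for which the path $a\mapsto av$ has a smooth lift near $[0,1]$ starting at $y$. By the Hausdorff hypothesis, the lift is unique on $[0,1]$. Denote its endpoint by $\sigma(v)$. Then $0\in W$ and $\sigma(0)=y$.

Let $c$ be a plot with $c(u_0)\in W$, and put $C(a,u)=a\,c(u)$. The lift gives a section of $C^*Y$ over $[0,1]\times\{u_0\}$. A local homeomorphism of Hausdorff spaces that is injective on a compact set is injective near that set. Hence this section extends smoothly to a neighbourhood of $[0,1]\times V$, for some ball $V$ about $u_0$. On $\{0\}\times V$ the extension lifts a constant plot, so it equals $y$. Therefore $c(V)\subseteq W$, and $\sigma\circ c$ is a plot on $V$. By (F1), $W$ is open, and $\sigma$ is the required section.
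\end{proof}

\begin{proposition}[Local Sections]\label{p:local}
Let $X$ be a right principal bibundle from $\calG$ to $\calH$, and let $x\in X$. Suppose that $\calG$ is transversally finite at $l(x)$, or that $\calH$ is Hausdorff and foliated at $r(x)$. Then $l$ has a section near $l(x)$.
\end{proposition}

\begin{proof}
The first case adapts \cite[Proposition 5.8]{Wat}. Let $\iota$ be a finite-dimensional transversal with $\iota(u_0)=l(x)$. Since $l$ is a subduction, $\iota$ has a lift $\tilde\iota$ near $u_0$. If $m\mapsto(u(m),g(m))$ is a local section of $\Psi_\iota$ through $(u_0,1_{l(x)})$, then $m\mapsto g(m)^{-1}\tilde\iota(u(m))$ is a local section of $l$.

In the second case, let $\iota\colon T\to\calH_0$ be a transversal through $r(x)$ for which $\Psi_\iota$ is a local diffeomorphism. Let $Y=X\times_{\calH_0}T$, mapped to $\calG_0$ by $l$. A plot $c$ of $\calG_0$ locally has a lift $\tilde c$ to $X$. Where it does, $(a,(u,h))\mapsto(a,\tilde c(a)h^{-1},u)$ identifies the pullback of $\Psi_\iota$ along $r\circ\tilde c$ with $c^*Y$. So $c^*Y\to U_c$ is a local diffeomorphism, and $c^*Y$ is Hausdorff because $T$ and $\calH_1$ are. Apply Lemma~\ref{l:etale} and project to $X$.
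\end{proof}

Together with Lemma~\ref{l:sections}, this proves the following extension of Watts's theorem.

\begin{theorem}[Two Essentially Full Sub-Bicategories]\label{t:full}
The pair $(\calG,\calH)$ is full if $\calG$ is transversally finite, or if $\calH$ is Hausdorff and foliated. Hence the transversally finite Lie groupoids form an essentially full sub-bicategory of diffeological groupoids, and so do the Hausdorff foliated ones. Within either class, every Morita equivalence is Lie.
\end{theorem}

For Hilbert--Lie groupoids, it suffices to place a condition on one side.

\begin{corollary}\label{c:morita}
Let $\calG$ be a Hausdorff Hilbert--Lie groupoid such that each $\rho_m$ is bounded below or has range of finite codimension. Then every Morita equivalence $X$ between $\calG$ and a Hilbert--Lie groupoid is Lie.
\end{corollary}

\begin{proof}
Fix $x\in X$. By Lemma~\ref{l:anchor}, Proposition~\ref{p:local} applies at $x$ either to $X$ or to its opposite. So $l$ has a section near $l(x)$, or $r$ has one near $r(x)$. We show that the first implies the second; the other implication is symmetric.

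By Lemma~\ref{l:sections}, $X$ is a Hilbert manifold near $x$. A curve $c$ with $c(0)=r(x)$ has a local lift $\tilde c$ against $r$, and $x=g_0\tilde c(0)$ for some $g_0\in\calG_1$. Choose a curve $g$ through $g_0$ with $\src\circ g=l\circ\tilde c$. Then $g\tilde c$ lifts $c$ through $x$. Thus $d_xr$ is surjective. Its kernel is complemented, so $r$ has a local section.
\end{proof}

\section{Entropy Bundles}\label{s:entropy}

We now construct bibundles that are not Lie. All of them are glued from trivialisations along plots.

\begin{lemma}\label{l:glue}
Let $M$ be a manifold, $\calH$ a Lie groupoid, and $y\colon M\to\calH_0$ a function. For each $w$ in an index set, let $\calD_w$ be a set of plots of $M$ stable under precomposition with smooth maps, and let $g_w\colon M\to\calH_1$ be a function with $\trg\circ g_w=y$. Suppose that every plot lies locally in some $\calD_w$, and that $(g_w^{-1}g_{w'})\circ p$ is a plot whenever $p\in\calD_w\cap\calD_{w'}$.

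Then there is a right principal bibundle from $M$ to $\calH$ whose smooth sections over an open set $U$ are the functions $\sigma\colon U\to\calH_1$ such that $\trg\circ\sigma=y$ and $(g_w^{-1}\sigma)\circ p$ is a plot for all $w$ and all $p\in\calD_w$ with values in $U$.
\end{lemma}

\begin{proof}
Let $X=\{(m,h)\mid\trg(h)=y(m)\}$, with $l(m,h)=m$, $r(m,h)=\src(h)$, and the action by right multiplication. Declare $(p,h)$ to be a plot if $p$ is a plot and $(g_w\circ p)^{-1}h$ is a plot on every open set where $p$ lies in $\calD_w$. By hypothesis it suffices to check this for one $w$ near each point, so we obtain a diffeology. A plot $p\in\calD_w$ has the lift $(p,g_w\circ p)$. The action is smooth, and so are $r$ and the division map, because $\src(h)=\src(g_w^{-1}h)$ and $h^{-1}h'=(g_w^{-1}h)^{-1}(g_w^{-1}h')$.
\end{proof}

\begin{definition}[Complemented Blocks]
A Banach space $E$ has \textbf{complemented blocks} if there are $p\in\{1,2,\infty\}$ and $C_0\geq1$ such that, for every $N$, there are operators $J\colon\ell^p_N\to E$ and $R\colon E\to\ell^p_N$ with $RJ=\mathrm{id}$, $\|J\|\leq1$ and $\|R\|\leq C_0$.
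\end{definition}

This holds for infinite-dimensional Hilbert spaces and for spaces containing $c_0$, such as spaces of $C^k$ functions. It holds for every infinite-dimensional space with an unconditional basis by a theorem of Tzafriri \cite{Tza}, and hence for $\ell^q$ and $L^q[0,1]$.

The property passes to closed hyperplanes. Indeed, in each of $N$ disjoint pairs of coordinates of $\ell^p_{2N}$, choose a unit vector that $J$ sends into the hyperplane. These vectors span a $1$-complemented isometric copy of $\ell^p_N$.

For a finite real sequence $q$, put $\Ent(q)=\sum_iq_i\log|q_i|$, with $0\log0=0$. The next lemma says that the entropy of a quadratic map can be far from every quadratic form.

\begin{lemma}\label{l:gap}
Let $E_0$ have complemented blocks, and let $L>0$. There exist $N$, a quadratic map $Q\colon E_0\to\ell^1_N$ whose symmetric bilinear form has norm at most $1$, a finite subset $B$ of the closed unit ball of $E_0$, and real numbers $(c_v)_{v\in B}$, such that
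\begin{equation}\label{e:gap}
\sum_v|c_v|\leq1,\qquad\sum_vc_v\,v\otimes v=0,\qquad\sum_vc_v\Ent(Q(v))\geq L.
\end{equation}
\end{lemma}

\begin{proof}
We first work in the blocks, and describe $(c_v)$ as a signed measure.

For $p=2$, let $Q(x)=(x_i^2)_i$. The uniform measures on $\{e_1,\dots,e_N\}$ and on $\{\pm N^{-1/2}\}^N$ have the same second moments. On their supports, $\Ent\circ Q$ equals $0$ and $-\log N$, respectively. Half their difference gives the value $\frac12\log N$.

For $p=\infty$, take $N=4^j$ and index the coordinates by $\mathbb F_2^j\times\mathbb F_2^j$. Let $Q(x)=(\hat x(\chi)^2)_\chi$, where $\hat x(\chi)$ is the mean of $x\chi$ and $\chi$ runs over the characters. Parseval's identity gives the norm bound. The function $b(u,u')=(-1)^{u\cdot u'}$ has all Fourier coefficients equal to $\pm N^{-1/2}$. The uniform measures on the characters $\chi$ and on the products $b\chi$ both have the identity as matrix of second moments. Half their difference again gives $\frac12\log N$.

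For $p=1$, let $Q(x)=(x_0x_i)_{i=1}^N$ on $\ell^1_{N+1}$. For a probability vector $u$ supported on $\{1,\dots,N\}$, put $\nu_u=\delta_{(e_0+u)/2}-\delta_{(e_0-u)/2}$. Its second moment is linear in $u$, and $\int\Ent\circ Q\,d\nu_u=\frac12(\Ent(u)-\log4)$. With $\bar u$ uniform, the measure $\frac14(\frac1N\sum_i\nu_{e_i}-\nu_{\bar u})$ gives $\frac18\log N$.

Now replace $Q$ by $C_0^{-2}Q\circ R$ and $B$ by $J(B)$. We have
$$\Ent(C_0^{-2}Q(v))=C_0^{-2}\Big(\Ent(Q(v))-2\log C_0\sum_iQ(v)_i\Big),$$
and the last term is a quadratic form in $v$, so it does not contribute to \eqref{e:gap}. It remains to take $N$ large.
\end{proof}

We fix some data for the rest of this section. For $n\geq1$, let $\theta_n=2^{-n}$, and let $\beta_n\colon\RR\to[0,1]$ be smooth, supported in $(\frac34\theta_n,\frac32\theta_n)$, with $\beta_n(\theta_n)=1$. The supports are disjoint. Choose $\eps_n>0$ so that $\kappa_n:=\eps_n\beta_n$ satisfies $\|\kappa_n\|_{C^n}\leq2^{-n}$.

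Let $E=\RR\times E_0$, where $E_0$ has complemented blocks. Lemma~\ref{l:gap}, applied with $L_n=n\eps_n^{-3}$, gives $N_n$, $Q_n$, $B_n$ and coefficients $c_v$. Index the components of the $Q_n$ by disjoint sets $I_n$, and put $I=\bigcup_nI_n$ and $\Lambda_n=1+\log(2^nN_n)$. Define
$$z\colon E\to\ell^1(I),\qquad z_i(\theta,x)=\kappa_n(\theta)\,Q_n(x)_i\quad(i\in I_n).$$
This map is smooth, since the sum over $n$ converges with all derivatives, uniformly on bounded sets. We write $\|f\|_{K,k}$ for the $C^k$-norm of $f$ on a compact set $K$.

\begin{definition}[Weight]
A \textbf{weight} is a sequence $w\in\ell^1(I)$ with $2^{-n}N_n^{-1}\leq w_i\leq1$ for $i\in I_n$. Let $\calD_w$ be the set of plots $p$ of $E$ for which $\sup_i\|z_i\circ p\|_{K,k}/w_i$ is finite for every $k$ and every compact $K\subset U_p$. Put
$$\phi_{n,w}=\sum_{i\in I_n}z_i\log w_i,\qquad\phi_w=\sum_n\phi_{n,w}.$$
\end{definition}

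Each $\phi_{n,w}$ is smooth and vanishes unless $\theta\in\supp\beta_n$. So $\phi_w$ is defined everywhere, and is smooth where $\theta\neq0$.

\begin{lemma}\label{l:weights}
\leavevmode
\begin{enumerate}
\item Let $q\in\{1,2\}$, let $f$ be a plot of $\ell^q(I)$, and let $K\subset U_f$ be a closed cube. There are a weight $w$ and constants $C_k$ with $\|f_i\|_{K,k}^q\leq C_kw_i$ for all $i$ and $k$.
\item Each $\calD_w$ is stable under precomposition, and every plot lies locally in some $\calD_w$.
\item If $p\in\calD_w$, then $\sup_n\|\phi_{n,w}\circ p\|_{K,k}/\Lambda_n<\infty$ for all $K$ and $k$.
\item If $p\in\calD_w\cap\calD_{w'}$, then $\sum_n\|(\phi_{n,w}-\phi_{n,w'})\circ p\|_{K,k}<\infty$ for all $K$ and $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a cube of dimension $d$, the Sobolev inequality gives
$$\|f_i\|_{K,k}^q\leq C\sum_{|\nu|\leq k+d}\int_K|\partial^\nu f_i|^q.$$
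Summing over $i$ shows that $S_k:=\sum_i\|f_i\|_{K,k}^q$ is finite. For $i\in I_n$, take
$$w_i=2^{-n}N_n^{-1}+\sum_k2^{-k}(1+S_k)^{-1}\|f_i\|_{K,k}^q,$$
and lower to $1$ the finitely many terms that exceed $1$. This proves (1). Part (2) follows from the chain rule and from (1) applied to $z\circ p$. Part (3) holds because $|\log w_i|\leq\Lambda_n$ on $I_n$ and $w$ is summable. For (4), we use
\begin{equation}\label{e:log}
\min(a,b)\,|\log(a/b)|\leq\max(a,b)\qquad(a,b>0).
\end{equation}
Since $\|z_i\circ p\|_{K,k}\leq C\min(w_i,w_i')$, the sum in (4) is at most $C\sum_i(w_i+w_i')$.
\end{proof}

Taking $g_w=\phi_w$ in Lemma~\ref{l:glue} now gives a principal $\RR$-bundle over $E$. To treat a general codomain, we replace $\RR$ by curves of arrows along which the source barely moves.

\begin{proposition}[Bibundles without Local Sections]\label{p:entropy}
Let $E$ be a Banach space with complemented blocks. Let $\calH$ be a Hausdorff Banach--Lie groupoid whose anchor at some point $y$ is not bounded below. Then there is a right principal bibundle from the open unit ball of $E$ to $\calH$ with no section near $0$.
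\end{proposition}

\begin{proof}
Write $E=\RR\times E_0$. After a dilation, it suffices to work over $M=\{(\theta,x)\mid\|x\|<1\}$. On $M$ we have $|\phi_{n,w}|\leq\Lambda_n$.

\emph{Step 1: curves of arrows.} Work in a chart of $\calH_0$ centred at $y=0$, over which the bundle of the spaces $A_{y'}$ is trivialised with fibre $F$. Each $\xi\in F$ defines a left-invariant vector field, tangent to the $\trg$-fibres and $\src$-related to $y'\mapsto\rho_{y'}\xi$. Let $\exp(y',\xi)$ be the image of $1_{y'}$ under its time-one flow. For some $\delta>0$, this map is defined and smooth for $\|y'\|,\|\xi\|<\delta$. By left-invariance, the time-$a$ flow sends $g$ to $g\exp(\src(g),a\xi)$ whenever $\|\src(g)\|,\|a\xi\|<\delta$.

For a unit vector $\xi$, let $\gamma_\xi$ be the integral curve through $1_y$, and put $\bar\gamma_\xi=\src\circ\gamma_\xi$. Then $\bar\gamma_\xi'=\rho_{\bar\gamma_\xi}\xi$, so $\|\bar\gamma_\xi'\|\leq\|\rho_y\xi\|+C\|\bar\gamma_\xi\|$ while $\bar\gamma_\xi$ stays near $0$. Fix $T$. By Gr\"onwall's inequality, if $\|\rho_y\xi\|$ is small, then $\bar\gamma_\xi$ stays in the $\delta$-ball for times in $[-T,T]$. Hence $\gamma_\xi$ exists on that interval. Moreover $\bar\gamma_\xi$ tends to $0$ in $C^1[-T,T]$ as $\|\rho_y\xi\|\to0$. On differentiating the equation, every term contains a lower derivative of $\bar\gamma_\xi$ as a factor. By induction, the convergence holds in every $C^k[-T,T]$.

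Since $\rho_y$ is not bounded below, we can choose unit vectors $\xi_n$ whose curves $\gamma_n$ are defined on $[-\Lambda_n,\Lambda_n]$ and satisfy there
\begin{equation}\label{e:small}
\|\bar\gamma_n\|_{C^n}\leq\delta\,2^{-n}\Lambda_n^{-n}.
\end{equation}

\emph{Step 2: the bibundle.} Let $g_w=\gamma_n\circ\phi_{n,w}$ where $\theta\in\supp\beta_n$, and let $g_w=1_y$ elsewhere. This function is smooth where $\theta\neq0$, and $\src\circ g_w=\sum_n\bar\gamma_n\circ\phi_{n,w}$. Let $p\in\calD_w\cap\calD_{w'}$. By \eqref{e:small}, Lemma~\ref{l:weights}(3) and the chain rule,
$$\|\bar\gamma_n\circ\phi_{n,w}\circ p\|_{K,k}\leq C\,2^{-n}\Lambda_n^{k-n}\qquad(n\geq k).$$
So $\src\circ g_w\circ p$ is smooth. By Lemma~\ref{l:weights}(4), the function $\Xi=\sum_n(\phi_{n,w'}-\phi_{n,w})\xi_n$ is also smooth along $p$. It vanishes where $\theta=0$, and
$$g_w^{-1}g_{w'}=\exp(\src\circ g_w,\Xi)\qquad\text{wherever }\|\Xi\|<\delta.$$
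Thus $(g_w^{-1}g_{w'})\circ p$ is smooth near the points where $\theta\circ p$ vanishes, and therefore everywhere. Lemma~\ref{l:glue} provides a bibundle.

\emph{Step 3: there is no section near $0$.} Suppose that $\sigma$ is one. By (F1), $\sigma$ is smooth where $\theta\neq0$. It is also smooth along the line $x=0$, on which $g_w=1_y$. So $h_n:=\sigma(\theta_n,0)$ tends to $h_\infty:=\sigma(0)$. We compute in a chart of $\calH_1$ about $h_\infty$, with $n$ large.

Define $\mu(h,\xi)=\exp(\trg(h),-\xi)^{-1}h$ near $(h_\infty,0)$. Then $\mu(h,0)=h$, and
\begin{equation}\label{e:mu}
\sigma=\mu(g_w^{-1}\sigma,\phi_{n,w}\,\xi_n)\qquad\text{near }(\theta_n,0).
\end{equation}
The map $\mu(h_\infty,\cdot)$ is the composite of $\exp(y,-\,\cdot\,)$, inversion and a right translation. It is therefore a local diffeomorphism at $0$ onto an $\src$-fibre, and its differential is bounded below. So the vectors $D_n=\partial_\xi\mu(h_n,0)\xi_n$ are bounded, and $\|D_n\|\geq d$ for some $d>0$.

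The map $H_n(v)=\partial_a^2\sigma(\theta_n,av)|_{a=0}$ is quadratic in $v$, so $\sum_{v\in B_n}c_vH_n(v)=0$. By \eqref{e:gap}, there is $v_n\in B_n$ such that $q_n:=Q_n(v_n)$ satisfies
\begin{equation}\label{e:bad}
\|H_n(v_n)-2\eps_n\Ent(q_n)D_n\|\geq2d\,\eps_nL_n.
\end{equation}
For the finitely many remaining $n$, take $v_n=0$. We place all of these directions on one plot, with one weight:
$$p(\theta,a)=\Big(\theta,\,a\sum_n\kappa_n(\theta)v_n\Big),\qquad w_i=2^{-n}\big(|q_{n,i}|+N_n^{-1}\big)\quad(i\in I_n).$$
Since $z_i\circ p=a^2\kappa_n^3q_{n,i}$, we have $p\in\calD_w$. The number $S_n=\sum_{i\in I_n}q_{n,i}\log w_i$ satisfies
$$|S_n-\Ent(q_n)|\leq n\log2+\sum_{q_{n,i}\neq0}|q_{n,i}|\log\Big(1+\frac1{N_n|q_{n,i}|}\Big)\leq n+1.$$
The map $h=(g_w^{-1}\sigma)\circ p$ is smooth near $(0,0)$, and $h(\theta_n,0)=h_n$. For small $a$, equation \eqref{e:mu} reads
$$\sigma(\theta_n,a\eps_nv_n)=\mu\big(h(\theta_n,a),\,a^2\eps_n^3S_n\xi_n\big).$$
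Differentiating twice at $a=0$ gives $\eps_n^2H_n(v_n)=\partial_a^2h(\theta_n,0)+2\eps_n^3S_nD_n$. Since $\eps_n\leq2^{-n}$, it follows that
$$\eps_n^2\,\|H_n(v_n)-2\eps_n\Ent(q_n)D_n\|$$
is bounded in $n$. By \eqref{e:bad}, it is at least $2d\,\eps_n^3L_n=2dn$. This is a contradiction.
\end{proof}

\begin{theorem}[Classification of Full Pairs]\label{t:classification}
Let $M$ be a paracompact Hilbert manifold, or the open unit ball of a Banach space with complemented blocks. Let $\calH$ be a Hausdorff Hilbert--Lie groupoid. Then $(M,\calH)$ is full if and only if $M$ is finite-dimensional or the anchor of $\calH$ is bounded below at every point.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma~\ref{l:anchor} and Theorem~\ref{t:full}. For a ball, necessity is Proposition~\ref{p:entropy}. Suppose that $M$ is a paracompact Hilbert manifold with an infinite-dimensional chart centred at $m$. Multiplying the chart by a bump function gives a smooth map from $M$ to the open unit ball of the model space, which sends $m$ to $0$ and is a local diffeomorphism there. The pullback of the bibundle of Proposition~\ref{p:entropy} has no section near $m$.
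\end{proof}

\begin{corollary}
Among the essentially full classes of Hausdorff Hilbert--Lie groupoids that contain the manifold $\ell^2$, there is a largest one. It consists of the groupoids whose anchor is everywhere bounded below.
\end{corollary}

\section{Morita Equivalence}\label{s:morita}

A Morita equivalence that is not Lie does not rule out the existence of another one that is. In this section we construct two groupoids for which no Lie Morita equivalence exists. The idea is to twist a groupoid by a diffeomorphism that preserves the entropy bundle.

Keep the notation of Section~\ref{s:entropy}, with the following choices from the case $p=2$ of Lemma~\ref{l:gap}. Take $E_0=\ell^2(I)$ and $Q_n(x)=(x_i^2)_{i\in I_n}$, where $\frac12\log N_n\geq L_n$. Let $B_n\subset\ell^2(I_n)$ consist of the basis vectors and the normalised sign vectors. Put $B=\bigcup_nB_n$ and
$$M=\RR\times\ell^2(I)\times\ell^2(B),$$
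with coordinates $(\theta,x,\zeta)$. We pull $z$, $\phi_w$ and $\calD_w$ back to $M$. Define
$$f(\zeta)=\sum_{v\in B}\zeta_v^2\,v,\qquad\tau(\theta,x,\zeta)=(\theta,x+f(\zeta),\zeta),\qquad\eta=\sum_n\frac{\kappa_n(\theta)}{\Lambda_n},$$
$$\alpha=\sum_n\kappa_n(\theta)\sum_{v\in B_n}\zeta_v^2\sum_{i\in I_n}v_i\log(v_i^2)\,\big(2x_i+f_i(\zeta)\big).$$
Then $\tau$ is a diffeomorphism fixing $0$, and $\eta$ is smooth, non-negative and $\tau$-invariant. For $j\in\ZZ$, define functions $\alpha_j$ by $\alpha_1=\alpha$ and $\alpha_{j+j'}=\alpha_j+\alpha_{j'}\circ\tau^j$.

\begin{lemma}\label{l:shear}
The functions $\eta\alpha_j$ are smooth. If $p\in\calD_w$, then $(\eta\phi_w)\circ p$ is smooth. If also $\tau^j\circ p\in\calD_{w'}$, then $(\phi_{w'}\circ\tau^j-\phi_w-\alpha_j)\circ p$ is smooth.
\end{lemma}

\begin{proof}
For $v\in B_n$, the vector $(v_i\log v_i^2)_i$ has norm at most $\Lambda_n$. So on bounded sets, each derivative of the coefficient of $\kappa_n$ in $\alpha$ is $O(\Lambda_n)$. Hence $\eta\alpha$ is smooth, and so is each $\eta\alpha_j$. The second claim follows from Lemma~\ref{l:weights}(3).

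By the defining relation of the $\alpha_j$, it suffices to prove the last claim for $j=1$. The claim is local, and by Lemma~\ref{l:weights}(4) it does not depend on the admissible weights chosen. On a cube $K$, Lemma~\ref{l:weights}(1) provides a weight $w$ such that $x_i$ and $f_i$, as functions along $p$, have $C^k$-norms at most $C_k\sqrt{w_i}$. Both $p$ and $\tau\circ p$ lie in $\calD_w$ on the interior of $K$. We have
$$\phi_w\circ\tau-\phi_w-\alpha=\sum_n\kappa_n\sum_{v\in B_n}\zeta_v^2\sum_{i\in I_n,\,v_i\neq0}v_i\log(w_i/v_i^2)\,(2x_i+f_i).$$
By \eqref{e:log}, $|v_i|\sqrt{w_i}\,|\log(w_i/v_i^2)|\leq2(w_i+v_i^2)$. So the innermost sums are bounded in $C^k$, uniformly in $n$ and $v$. The same Sobolev inequality as before gives $\sum_v\|\zeta_v^2\circ p\|_{K,k}<\infty$. The series therefore converges in every $C^k$.
\end{proof}

Put $\lambda=1+\eta$. Let $\calG$ be the Lie groupoid $M\times\ZZ^2\times\RR\rightrightarrows M$ in which $(m,j,k,a)$ is an arrow from $m$ to $\tau^jm$, and
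$$(\tau^jm,j',k',a')\,(m,j,k,a)=\big(m,\,j+j',\,k+k',\,a'+\lambda(m)^{k'}a\big).$$
Let $\calG'$ be the same abstract groupoid over the same manifold $M$, but with $\hat a=a-\alpha_j(m)$ as the last smooth coordinate on arrows. In $\calG'$, the last coordinates of the product above and of the inverse of $(m,j,k,a)$ are
$$\hat a'+\lambda^{k'}\hat a+(\lambda^{k'}-1)\alpha_j(m)\qquad\text{and}\qquad-\lambda^{-k}\hat a-(\lambda^{-k}-1)\alpha_j(m).$$
Each $\lambda^k-1$ is a smooth multiple of $\eta$. So $\calG'$ is a Lie groupoid by Lemma~\ref{l:shear}.

\begin{theorem}[Diffeological versus Lie Morita Equivalence]\label{t:morita}
The groupoids $\calG$ and $\calG'$ are Hausdorff, second-countable Hilbert--Lie groupoids with one-dimensional source fibres. They are Morita equivalent as diffeological groupoids, but there is no Lie Morita equivalence between them.
\end{theorem}

\begin{proof}
The first statement is clear. Let $X$ be the common set of arrows, with $l=\trg$ and $r=\src$, and with $\calG'$ and $\calG$ acting by left and right multiplication. Declare a parametrisation $(m,j,k,a)$ to be a plot if $m$ is a plot, $j$ and $k$ are locally constant, and
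$$\tilde a=a-\phi_w(\tau^jm)$$
is smooth wherever $\tau^jm$ lies in $\calD_w$. This is a diffeology by Lemma~\ref{l:weights}. Both $l$ and $r$ are subductions, since $p\in\calD_w$ has the lift $(p,0,0,\phi_w\circ p)$.

Right multiplication by an arrow of $\calG$ with last coordinate $a'$ replaces $\tilde a$ by $\tilde a+\lambda^ka'$. Put $m'=\tau^jm$. Left multiplication by an arrow $(m',j',k',a')$ of $\calG'$ replaces $\tilde a$ by
$$\hat a'+\lambda^{k'}\tilde a+(\lambda^{k'}-1)\phi_w(m')-\big(\phi_{w'}\circ\tau^{j'}-\phi_w-\alpha_{j'}\big)(m').$$
By Lemma~\ref{l:shear}, both actions are smooth. Solving these formulas for $a'$ and $\hat a'$ shows that both division maps are smooth. Hence $X$ is a Morita equivalence.

Now suppose that $Y$ is a Lie Morita equivalence from $\calG'$ to $\calG$. It is a Hilbert manifold. In both groupoids the source is locally constant on $\trg$-fibres, and the target is locally constant on $\src$-fibres. So $r$ is locally constant on the fibres of $l$, and conversely, which gives $\ker dl=\ker dr$. If $\sigma$ is a section of $l$ on a small neighbourhood $U$ of $0$, then $r\circ\sigma$ is therefore a diffeomorphism onto an open set $U'$. The equation $g\,\sigma(\src(g))=\sigma(\trg(g))\,\Phi(g)$ defines an isomorphism of Lie groupoids $\Phi\colon\calG'|_U\to\calG|_{U'}$.

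The bisections $m\mapsto(m,j,k,0)$ of $\calG$ commute with one another, and they meet every component of every isotropy group. The isotropy group of $\calG'$ at $0$ has a component for each $(j,k)\in\ZZ^2$. Using $\Phi$, we obtain commuting germs at $0$ of bisections of $\calG'$ through the components $(1,0)$ and $(0,1)$. They have the form
$$m\mapsto(m,1,0,\alpha(m)+h_1(m))\qquad\text{and}\qquad m\mapsto(m,0,1,h_2(m)),$$
with $h_1$ and $h_2$ smooth near $0$. That they commute means that
$$\eta\,(\alpha+h_1)=h_2-h_2\circ\tau.$$

Let $n$ be large and $v\in B_n$. Evaluate this identity at $(\theta_n,av,be_v)$, where $e_v$ is a basis vector of $\ell^2(B)$. At that point $f=b^2v$ and $\alpha=\eps_nb^2(2a+b^2)\Ent(Q_n(v))$. Divide by $\eta(\theta_n)\neq0$ and apply $\partial_a\partial_b^2$ at $a=b=0$. This gives
$$4\eps_n\Ent(Q_n(v))+\frac2{\eta(\theta_n)}\,d^2h_2(\theta_n,0,0)(v,v)=-d^3h_1(\theta_n,0,0)(v,e_v,e_v).$$
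The right side is bounded by a constant $C$ independent of $n$ and $v$. Multiply by $c_v$ and sum over $B_n$. By \eqref{e:gap}, the term containing $h_2$ cancels, and $4\eps_nL_n\leq C$. This is impossible, since $\eps_nL_n\to\infty$.
\end{proof}

\section{Fr\'echet Model Spaces \& Further Examples}\label{s:frechet}

We turn to model spaces on which no geometric condition is imposed.

\subsection{Abelian Codomains}

The only projective Fr\'echet spaces are the spaces $\ell^1(\Gamma)$ \cite{Kot,Gei}. The linear obstruction of \cite{CW} applies to all the others, and Proposition~\ref{p:entropy} covers these exceptions. We include a proof of the non-normable case.

\begin{theorem}[Finite Dimension is Necessary]\label{t:frechet}
For every infinite-dimensional Fr\'echet space $E$, there are an open set $U\subseteq E$ and a Fr\'echet space $F$, regarded as an abelian Lie group, such that $(U,F)$ is not full. If $E$ is Banach, then $F$ can be taken Banach.
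\end{theorem}

\begin{proof}
A continuous linear surjection $\pi\colon V\to E$ of Fr\'echet spaces is a subduction. To see this, cut off a plot, regard it as a map on a torus, and expand it in a real Fourier series. The coefficients decrease rapidly in every seminorm. By the open mapping theorem and a diagonal choice of seminorms, they have lifts that also decrease rapidly. Thus $V$ is a principal bundle for $F=\ker\pi$. The derivative of a local section would split $\pi$. So it suffices to find a surjection that does not split.

If $E$ is Banach, it is a quotient of some $\ell^1(\Gamma)$. If this quotient splits, then $E$ is isomorphic to some $\ell^1(\Gamma')$ by K\"othe's theorem \cite{Kot}. In that case Proposition~\ref{p:entropy} applies with $\calH=\RR$.

Suppose that $E$ is not normable, and let $\|\cdot\|_1\leq\|\cdot\|_2\leq\cdots$ be defining seminorms. No neighbourhood of $0$ is bounded, so there is a continuous functional $\ell_n$ that is unbounded on the unit ball of $\|\cdot\|_n$. Choose $x_{n,j}$ with $\ell_n(x_{n,j})=1$ and $\|x_{n,j}\|_n\leq j^{-2}$. Choose $W_{n,j}\geq\max(1,j\|x_{n,j}\|_j)$, increasing in $j$. Let $V$ be the Fr\'echet space of pairs $(x,a)$, where $x\in E$ and $a$ is a double sequence with
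$$|a|_0:=\sum_{n,j}\frac{|a_{n,j}|}j<\infty,\qquad|a|_n:=\sum_jW_{n,j}|a_{n,j}|<\infty,\qquad\sum_ja_{n,j}=\ell_n(x)$$
for all $n\geq1$. The projection to $E$ is onto: in row $n$, put the single entry $\ell_n(x)$ in a column $j\geq2^n|\ell_n(x)|$.

A continuous linear section $x\mapsto(x,a(x))$ would satisfy $|a(x)|_0\leq C\|x\|_n$ and $|a(x)|_n\leq C\|x\|_m$ for some $n$, $m$ and $C$. Take $x=x_{n,j}$ with $j\geq m$, and split row $n$ at column $j$. We obtain
$$1\leq j\,|a(x)|_0+|a(x)|_n/W_{n,j}\leq2C/j,$$
which fails for large $j$.
\end{proof}

\subsection{Finite-Dimensional Codomains}

For $f\in\NN^\NN$, put $J_f=\{(n,m)\mid m\leq f(n)\}$. A family of functions $\varphi_f\colon J_f\to\{0,1\}$ is \textbf{coherent} if any two of them differ at only finitely many points of their common domain. It is \textbf{trivial} if one function on $\NN^2$ differs from each $\varphi_f$ at only finitely many points of $J_f$.

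The continuum hypothesis yields a non-trivial coherent family \cite{MP}, as follows. Take a cofinal sequence $(f_\nu)_{\nu<\omega_1}$ that is strictly increasing for eventual domination, and enumerate all functions $\NN^2\to\{0,1\}$ as $(\psi_\nu)_{\nu<\omega_1}$. At stage $\nu$, list the countably many earlier functions $\varphi$. At each point below the graph of $f_\nu$, copy the first of them that is defined there, or use $0$ if none is. On the graph, use $1-\psi_\nu$. For any other $f$, restrict from some $f_\nu$ that eventually dominates $f$, and fill in the finitely many missing values. The existence of such a family is our only use of the continuum hypothesis.

\begin{theorem}[Classification over Fr\'echet Spaces]\label{t:ch}
Assume the continuum hypothesis. Let $M$ be a non-empty open subset of an infinite-dimensional Fr\'echet space $E$, and let $\calH$ be a Hausdorff Lie groupoid. If some isotropy group of $\calH$ contains a non-constant smooth curve, then $(M,\calH)$ is not full. If $\calH$ is finite-dimensional, then $(M,\calH)$ is full if and only if all isotropy groups of $\calH$ are discrete.
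\end{theorem}

\begin{proof}
In finite dimensions, $\ker\rho_y$ is the Lie algebra of the isotropy group at $y$. So the second statement follows from the first, Lemma~\ref{l:anchor} and Theorem~\ref{t:full}.

Assume that $0\in M$ and write $E=\RR\times E_0$. Let $(U_n)$ be a decreasing basis of absolutely convex neighbourhoods of $0$ in $E_0$. For each $n$, there are points $x_{n,m}\in U_n$ and an equicontinuous, pointwise null sequence of functionals $(\ell_{n,m})_m$ such that
$$\ell_{n,m}(x_{n,m})\geq1,\qquad|\ell_{n,j}(x_{n,m})|\leq\tfrac14\quad(j>m).$$
If $E_0$ is not normable, take $\ell_{n,m}=4^{-m}\ell$ with $\ell$ unbounded on $U_n$. If $E_0$ is Banach, its dual has a weak-$*$ null sequence of unit vectors by the Josefson--Nissenzweig theorem \cite[Chapter XII]{Die}; rescale it and pass to a subsequence.

Choose smooth functions $\chi_\pm\colon\RR\to[0,1]$, where $\chi_+$ is supported in $(\frac12,\infty)$ and equals $1$ on $[1,\infty)$, and $\chi_-$ is supported in $(-\infty,\frac12)$ and equals $1$ on $(-\infty,\frac14]$. Put
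$$b_{n,m}(\theta,x)=\beta_n(\theta)\,\chi_+(\ell_{n,m}(x))\prod_{j>m}\chi_-(\ell_{n,j}(x)).$$
By equicontinuity the product is locally finite, so $b_{n,m}$ is smooth. The supports are pairwise disjoint, and for fixed $n$ they form a locally finite family. Also $b_{n,m}=1$ at $a_{n,m}:=(\theta_n,x_{n,m})$, and $a_{n,m}\to0$ as $n\to\infty$, uniformly in $m$.

Let $\calD_f$ be the set of plots that miss $\supp b_{n,m}$ for all $(n,m)\notin J_f$. By compactness, every plot lies locally in some $\calD_f$. Take a smooth curve $\gamma$ in an isotropy group with $\gamma(0)=1_y\neq\gamma(1)$, and a non-trivial coherent family $(\varphi_f)$. Define
$$g_f=\gamma\circ\sum_{(n,m)\in J_f}\varphi_f(n,m)\,b_{n,m}.$$
Along a plot in $\calD_f\cap\calD_{f'}$, coherence makes $g_f^{-1}g_{f'}$ a finite product of the smooth functions $(\gamma\circ b_{n,m})^{\pm1}$. So Lemma~\ref{l:glue} provides a bibundle.

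Suppose that it has a section $\sigma$ near $0$. Choose disjoint open sets $O_0\ni\sigma(0)$ and $O_1\ni\gamma(1)\sigma(0)$. Put $\psi(n,m)=1$ if $\sigma(a_{n,m})$ is defined and lies in $O_1$, and $\psi(n,m)=0$ otherwise. For some $f$, the functions $\psi$ and $\varphi_f$ differ at infinitely many $(n,m)\in J_f$. The corresponding points $a_{n,m}$ tend to $0$. By (F2), a subsequence of them lies on a smooth curve through $0$, and near $0$ this curve belongs to some $\calD_{f'}$.

Along the subsequence, we eventually have $(n,m)\in J_{f'}$ and $\varphi_{f'}(n,m)=\varphi_f(n,m)$. Since $g_{f'}^{-1}\sigma$ is continuous along the curve,
$$\gamma(\varphi_f(n,m))^{-1}\,\sigma(a_{n,m})\longrightarrow\sigma(0).$$
Hence $\sigma(a_{n,m})\in O_{\varphi_f(n,m)}$ eventually, and then $\psi(n,m)=\varphi_f(n,m)$. This is a contradiction.
\end{proof}

\begin{example}[A Non-Hausdorff \'Etale Codomain]
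Under the continuum hypothesis, the Hausdorff condition in Theorem~\ref{t:full} cannot be removed. Let $\calE_1$ be the space of germs, at all points of $E$, of finite integer combinations of the functions $b_{n,m}$. With the sheaf topology and addition of germs, this is an \'etale Lie groupoid $\calE$ over $E$. Let $g_f$ be the germ of $\varphi_f(n,m)b_{n,m}$ at points of $\supp b_{n,m}$ with $(n,m)\in J_f$, and the zero germ elsewhere. Lemma~\ref{l:glue}, with $y=\mathrm{id}_E$, gives a bibundle from $E$ to $\calE$. Evaluating germs would turn a section near $0$ into a section of the bundle built above for $\calH=\RR$ and $\gamma=\mathrm{id}$. So $(E,\calE)$ is not full.
\end{example}

\begin{remark}
Two questions remain open. First, can Theorem~\ref{t:ch} be proved without a set-theoretic hypothesis? Proposition~\ref{p:entropy} does this for balls in spaces with complemented blocks and Banach codomains, but we do not know the answer for $E=C^\infty(S^1)$ and $\calH=\RR$. Second, Theorem~\ref{t:classification} holds, with the same proof, for every Hausdorff Banach--Lie groupoid whose anchor has complemented range wherever it is bounded below. We have no classification when that range is uncomplemented.
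\end{remark}

\end{document}
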